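# Whitney's extension problem in scales of Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldi extended Whitney jets with values in a scale of Banach spaces, where each derivative costs a fixed amount of regularity. His theorem needs all derivatives to be prescribed, and it needs smoothing operators. We remove the first requirement. For function values alone, or for any partial jets defined by ideals, on an arbitrary subset of $\mathbb R^n$, we construct a bounded linear extension operator and characterize the extendable data by a finiteness principle. The finiteness principle also holds without smoothing operators. Among scales with the Fatou property, we determine exactly those for which Baldi's conclusion holds. For the $\ell^p$ and $L^p$ scales every jet extends, but no bounded linear extension operator exists, even from one point.

## 1. Introduction

### 1.1 Setting

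Fix integers $n\ge1$, $k\ge0$ and a real number $\rho\in(k,k+1]$. The indices $a,b$ range over $\{0,1,\dots,k,\rho\}$. A *chain* is a family of real Banach spaces
$$X_0\subset X_1\subset\dots\subset X_k\subset X_\rho=:Y,\qquad \|u\|_b\le\|u\|_a\quad(a\le b).$$
Let $\mathcal P$ be the space of real polynomials on $\mathbb R^n$ of degree at most $k$. Put $D=\dim\mathcal P$ and $\mathcal P_Y=\mathcal P\otimes Y$. We write $J_xg$ for the Taylor polynomial of degree $k$ of $g$ at $x$.

A *Whitney field* on $E\subset\mathbb R^n$ is a family $(P^x)_{x\in E}$ in $\mathcal P_Y$ such that, for some $M$ and all $x,y\in E$, $|\alpha|\le k$,
$$\|\partial^\alpha P^x(x)\|_{|\alpha|}\le M,\qquad \|\partial^\alpha(P^x-P^y)(x)\|_\rho\le M|x-y|^{\rho-|\alpha|}.$$
The least such $M$ is $\|P\|_W$. Let $\Lambda$ be the space of $C^k$ maps $g:\mathbb R^n\to Y$ with $\|g\|:=\|(J_xg)_{x\in\mathbb R^n}\|_W<\infty$. When every $X_a$ is $\mathbb R$ we write $\Lambda_{\mathbb R}$. This is $C^{k,\rho-k}(\mathbb R^n)$, with a norm equivalent to the usual one up to constants depending on $n,k$.

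We consider four conditions on a chain. Here $K\ge1$ and $0<t\le1$.

* **(Sm)** There are linear maps $S_t:Y\to X_0$ such that, for $a\le b$,
$$\|S_tu\|_a\le Kt^{a-b}\|u\|_b,\qquad \|u-S_tu\|_b\le Kt^{b-a}\|u\|_a.$$
* **(Int)** $\|u\|_a\le K\|u\|_0^{1-a/\rho}\|u\|_\rho^{a/\rho}$ for all $a$ and all $u\in X_0$.
* **(Fat)** The closed unit ball of each $X_a$ is closed in $Y$.
* **(Spl)** For $1\le j\le k$ there are maps $A_{j,t}:X_j\to X_0$, not necessarily linear, with
$$\|A_{j,t}u\|_a\le Kt^{a-j}\|u\|_j\quad(a\le j),\qquad \|u-A_{j,t}u\|_\rho\le Kt^{\rho-j}\|u\|_j.$$

A scale $(E_s)$ with smoothing operators in the sense of Baldi [1] gives a chain $X_a=E_{\sigma-a\delta}$ satisfying (Sm); his smoothing parameter is $\theta=t^{-1/\delta}$. The Whitney fields then form his space $\mathrm{Lip}(\rho,E,\sigma,1,\delta)$. His weight $\gamma$ is recovered by dilating $\mathbb R^n$. The Sobolev chains $X_a=H^{\sigma-a\delta}$ satisfy all four conditions.

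### 1.2 Previous results

Baldi [1, Theorem 2.3] proved that, under (Sm), Whitney fields on a closed set extend to $\Lambda$ by a linear operator. Its norm is at most $C(n,k)K_0K$, where $K_0$ is the constant in (Sm) for $a=b$. He also showed that the $\ell^p$ scale has no smoothing operators.

When only values are prescribed, the derivatives must be found, and the problem is much harder. For scalar functions, Fefferman proved the finiteness principle [4, 5], following work of Brudnyi and Shvartsman for $k=1$ (see [2]). He also constructed linear extension operators [6]. Luli [9] obtained operators of bounded depth, which can be applied to data in one fixed Banach space. Finiteness principles for $\mathbb R^d$-valued problems, with constants depending on $d$, are due to Fefferman–Luli [8] and Fefferman–Israel–Luli [7]. To my knowledge, no result without prescribed derivatives was known for general scales.

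Such a result cannot be obtained by applying a scalar operator to vector data. Take $n=k=1$, $\rho=2$, $X_a=H^{2-a}(\mathbb T)$ and $E=\{0,h\}$. Prescribe $f(0)=0$ and $f(h)=v_\lambda$, a Fourier mode of frequency $\lambda$ normalized in $H^2$. There are extensions of norm $O(1)$ if $\lambda\approx1/h$, and of norm $O(1/h)$ if $\lambda=0$. A scalar operator returns $\phi(x)v_\lambda$ with $\phi$ independent of $\lambda$. A bound uniform in $h$ would give $\|\phi\|_\infty\le C$ and $\|\phi''\|_\infty\le C/h$. Landau's inequality then gives $1/h\le\|\phi'\|_\infty\le Ch^{-1/2}$, which is false for small $h$.

### 1.3 New results

Let $E\subset\mathbb R^n$ be arbitrary. For each $x\in E$ fix an ideal $I_x$ of $\mathcal P$ for the product $P\odot_xQ=J_x(PQ)$. *Data* are families $f=(f_x)_{x\in E}$ with $f_x\in(\mathcal P/I_x)\otimes Y$. A map $g\in\Lambda$ *fits $f$ on* $F\subset E$ if $J_xg$ represents $f_x$ for all $x\in F$. Put
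$$\|f\|_F=\inf\{\|g\|: g\text{ fits }f\text{ on }F\},\qquad \|f\|_{(N)}=\sup_{F\subset E,\ \#F\le N}\|f\|_F,$$
with $\inf\emptyset=\infty$. The choice $I_x=\{0\}$ is Baldi's problem. The choice $I_x=\{P:P(x)=0\}$ prescribes only the values of $g$.

**Theorem A (finiteness principle).** *There are $N=N(n,k)$ and $C=C(n,k,K)$ with the following property. Suppose that (Int) and (Fat) hold, or that (Sm) holds and $E$ is finite. Then all data satisfy*
$$\|f\|_{(N)}\le\|f\|_E\le C\|f\|_{(N)}.$$

**Theorem B (linear extension).** *Suppose that (Sm) holds. There is a linear map $T:\{f:\|f\|_E<\infty\}\to\Lambda$ such that $Tf$ fits $f$ on $E$ and*
$$\|Tf\|\le C(n,k,K)\,\|f\|_E.$$
*It depends only on $E$, $(I_x)$, $\rho$ and $(S_t)$. In particular, in Baldi's setting one operator serves for all $\sigma$.*

**Theorem C (the exact hypotheses for full jets).**

1. *If (Int) and (Spl) hold, every Whitney field $P$ on a closed set extends to some $g\in\Lambda$ with $\|g\|\le C(n,k,K)\|P\|_W$. The extension is linear if the $A_{j,t}$ are linear. Under (Sm) there is a linear extension operator of norm at most $C(n,k)K$.*
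2. *Conversely, assume (Fat). If all Whitney fields on sets of at most two points extend with a uniform bound, then (Int) and (Spl) hold for some $K$. If there is a bounded linear extension operator from one point, the $A_{j,t}$ can be taken linear.*
3. *Let $k\ge1$. Consider a chain $X_a=\ell^{p_a}$ or $X_a=L^{p_a}(0,1)$, where $1/p_a\in[0,1]$ is a nonconstant affine function of $a$. Then (Int), (Fat) and (Spl) hold with $K=1$, so part 1 and Theorem A apply. But there is no bounded linear extension operator for Whitney fields on a single point.*

Section 6 deduces a finiteness principle for pairs of Banach spaces with no intermediate scale. Section 8 shows that (Int) cannot be dropped from Theorem A.

Apart from the theorems of Helly, John and Auerbach, we use one external result.

**Fefferman's theorem** ([5]; restated as [8, Theorem 3]). *There are $N_0,C_0$, depending only on $n,k$, such that $\|f\|_E\le C_0\|f\|_{(N_0)}$ for all scalar data, that is, for $\Lambda=\Lambda_{\mathbb R}$.*

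This is the case of his theorem in which $\omega(t)=t^{\rho-k}$ and the Whitney $\omega$-convex sets are ideals, which have Whitney constant $1$.

**Credit for ideas.** The sets $\sigma(x)$, the labels and the use of Helly's theorem below come from Fefferman [4, 5]. Translation-invariant complements, their construction by compactness, and the principle that they change only boundedly often across scales appear in Carruth–Frei-Pearson–Israel–Klartag [3]. Smoothing at the scale of a Whitney cube is Baldi's idea. The main new point is that a projection of $\mathcal P$ which is bounded on a whole interval of scales respects all the norms of the chain, with no loss depending on the length of the interval (Lemma 2.3 and Section 7).

## 2. Polynomials with values in a chain

Constants $C$ depend only on $n,k,K$. Fix a smooth cutoff $\chi$ equal to $1$ on $B(0,1/4)$ and compactly supported in $B(0,1/2)$. Let $\mathcal M=\{\alpha\in\mathbb N^n:|\alpha|\le k\}$. For $t\ge0$ put
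$$\mathcal B(x,t)=\{P\in\mathcal P:|\partial^\alpha P(x)|\le t^{\rho-|\alpha|}\text{ for all }\alpha\in\mathcal M\}.$$
These sets shrink to $\mathcal B(x,0)=\{0\}$ as $t\to0$. Taylor expansion gives
$$\mathcal B(y,s)\subset C\mathcal B(x,t)\qquad\text{if } s+|x-y|\le 20t. \tag{2.1}$$

For a compact symmetric convex set $W\subset\mathcal P$ and $P\in\mathcal P_Y$, we write $P\in W$ if $\xi\circ P\in W$ for every $\xi$ in the unit ball of $Y^*$. Thus $P\in M\mathcal B(x,t)$ means $\|\partial^\alpha P(x)\|_\rho\le Mt^{\rho-|\alpha|}$ for all $\alpha$. Linear maps $\pi$ of $\mathcal P$ act on $\mathcal P_Y$, and an inclusion $\pi W\subset W'$ remains valid for $Y$-valued polynomials. If $\Delta$ is a bounded operator on $Y$ and $P\in W$, then $\Delta P\in\|\Delta\|W$.

We will use the following weak form of (Fat).

* **(wF)** If $1\le j\le k$ and $u\in X_0$ is a $Y$-limit of vectors in the unit ball of $X_j$, then $\|u\|_j\le K$.

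**Lemma 2.1.** *(Sm) implies (wF), (Int) with constant $2K$, and (Spl) with linear maps.*

*Proof.* For (Spl), take $A_{j,t}=S_t$. For $u\in X_0$ we have $\|u\|_a\le\|S_tu\|_a+Kt^a\|u\|_0$. To get (Int), use $\|S_tu\|_a\le Kt^{a-\rho}\|u\|_\rho$ with $t^\rho=\|u\|_\rho/\|u\|_0$. For $u$ as in (wF), continuity of $S_t:Y\to X_j$ gives $\|S_tu\|_j\le K$; now let $t\to0$. ∎

Without smoothing operators, we smooth in the variable $x$ instead. For $t>0$, let $\mathcal L_{x,t}g\in\mathcal P_Y$ be the Lagrange interpolant of $g$ at the unisolvent nodes $x+t\gamma$, $\gamma\in\mathcal M$. Put $\mathcal L_{x,0}g=J_xg$.

**Lemma 2.2.** *Assume (wF). Let $\|g\|\le1$ and $c_\alpha(t)=\partial^\alpha(\mathcal L_{x,t}g)(x)$. For $0<t\le1$,*
$$\|c_\alpha(t)\|_a\le Ct^{a-|\alpha|}\qquad(a\le|\alpha|), \tag{2.2}$$
*and, for $a=\rho$,*
$$\|c_\alpha(t)-c_\alpha(0)\|_a\le Ct^{a-|\alpha|}. \tag{2.3}$$
*If (Int) also holds, (2.3) holds for all $a\ge|\alpha|$.*

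*Proof.* We have $c_\alpha(t)=t^{-|\alpha|}\sum_\gamma\kappa_{\alpha\gamma}\,g(x+t\gamma)$ with fixed real numbers $\kappa_{\alpha\gamma}$. This gives (2.2) for $a=0$. Since $\mathcal L_{x,t}$ reproduces $J_xg$ and $\|(g-J_xg)(x+t\gamma)\|_\rho\le Ct^\rho$, we get (2.3) for $a=\rho$. These two estimates hold in every chain.

Let $1\le a\le|\alpha|$. Subtracting from $g$ its Taylor polynomial of degree $a-1$ at $x$ does not change $c_\alpha(t)$. By the integral form of the remainder, $c_\alpha(t)\in X_0$ is a $Y$-limit of Riemann sums of $X_a$-norm at most $Ct^{a-|\alpha|}$. So (wF) gives (2.2).

For $a=|\alpha|$, (2.3) follows from (2.2). For an integer $a$ with $|\alpha|<a\le k$, the two endpoint estimates and (Int) give $\|c_\alpha(t)-c_\alpha(t/2)\|_a\le Ct^{a-|\alpha|}$. Sum this over $t,t/2,t/4,\dots$ in the Banach space $X_a$. ∎

For $0\le t\le1$, call $R\in\mathcal P_Y$ *$M$-regular at $(x,t)$* if, for all $\alpha\in\mathcal M$,
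$$\|\partial^\alpha R(x)\|_{|\alpha|}\le M\qquad\text{and, when } t>0,\qquad\|\partial^\alpha R(x)\|_0\le Mt^{-|\alpha|}.$$
For a linear map $\pi$ of $\mathcal P$, define its matrix at $x$ by $\partial^\beta(\pi P)(x)=\sum_\alpha\pi_{\beta\alpha}\partial^\alpha P(x)$. For $t>0$, testing on monomials shows that
$$\pi\mathcal B(x,t)\subset C\mathcal B(x,t)\quad\Longrightarrow\quad|\pi_{\beta\alpha}|\le Ct^{|\alpha|-|\beta|}. \tag{2.4}$$
If this holds for arbitrarily small $t$, then $\pi_{\beta\alpha}=0$ whenever $|\alpha|>|\beta|$.

**Lemma 2.3.** *Assume (Int) and (wF). Let $0\le\ell<r\le1$, and suppose that $\pi\mathcal B(x,t)\subset C\mathcal B(x,t)$ for all positive $t\in[\ell,r]$. Let $\|h\|\le M$ and $\pi J_xh\in M\mathcal B(x,r)$. Then $R=\pi\mathcal L_{x,\ell}h$ is $CM$-regular at $(x,\ell)$, and $R-\pi J_xh\in CM\mathcal B(x,\ell)$.*

*Proof.* Let $c_\alpha(t)$ be as in Lemma 2.2 for $h$. Fix $\beta$, put $j=|\beta|$, and let $q(t)=\sum_\alpha\pi_{\beta\alpha}c_\alpha(t)$. Thus $\partial^\beta R(x)=q(\ell)$. For positive $t\in[\ell,r]$, (2.2)–(2.4) give
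$$\|q(t)\|_0\le CMt^{-j},\qquad\|q(t)-q(0)\|_\rho\le CMt^{\rho-j}.$$
It remains to bound $\|q(\ell)\|_j$.

By hypothesis $\|q(0)\|_\rho\le Mr^{\rho-j}$. Hence $\|q(r)\|_\rho\le CMr^{\rho-j}$, and (Int) gives $\|q(r)\|_j\le CM$. Now consider the terms of
$$q(\ell)-q(r)=\sum_\alpha\pi_{\beta\alpha}\big(c_\alpha(\ell)-c_\alpha(r)\big).$$
If $|\alpha|\le j$, use (2.4) at $t=r$ and (2.3). The term has $X_j$-norm at most $CMr^{|\alpha|-j}r^{j-|\alpha|}=CM$. If $|\alpha|>j$ and $\ell>0$, use (2.4) at $t=\ell$ and (2.2). The bound is $CM\ell^{|\alpha|-j}\ell^{j-|\alpha|}=CM$. If $|\alpha|>j$ and $\ell=0$, the term vanishes. ∎

## 3. Gluing, and the proof of Theorem C

**Lemma 3.1.** *Assume (Int). Let $\ell:\mathbb R^n\to[0,1]$ be $1$-Lipschitz, and put $d(x,y)=|x-y|+\ell(x)+\ell(y)$. Suppose that, for all $x,y\in\mathbb R^n$, the polynomial $R^x$ is $M$-regular at $(x,\ell(x))$ and*
$$R^x-R^y\in M\mathcal B(x,d(x,y)). \tag{3.1}$$
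*Then there is $u\in\Lambda$ with $\|u\|\le CM$ and $J_xu-R^x\in CM\mathcal B(x,\ell(x))$ for all $x$. It is given by a linear formula in $(R^x)$ that depends only on $\ell$.*

*Proof.* Let $U=\{\ell>0\}$. Choose a maximal disjoint family of balls $B(x_\nu,\ell(x_\nu)/10)$ with $x_\nu\in U$. By maximality and the Lipschitz condition, the balls $B(x_\nu,\ell(x_\nu)/4)$ cover $U$. On $B(x_\nu,\ell(x_\nu)/2)$ the ratio $\ell/\ell(x_\nu)$ lies in $[1/2,3/2]$. By comparing volumes, these larger balls are locally finite in $U$ and have bounded overlap. Normalizing the functions $\chi((\cdot-x_\nu)/\ell(x_\nu))$ gives a partition of unity $(\varphi_\nu)$ on $U$ with $|\partial^\alpha\varphi_\nu|\le C\ell(x_\nu)^{-|\alpha|}$ for $|\alpha|\le k+1$.

Put $u=\sum_\nu\varphi_\nu R^{x_\nu}$ on $U$, and $u(x)=R^x(x)$ off $U$. Let $x\in\operatorname{supp}\varphi_\nu$ and $t=\ell(x)$. Then
$$\|\partial^\alpha(R^{x_\nu}-R^x)(x)\|_a\le CMt^{a-|\alpha|}. \tag{3.2}$$
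For $a=0$ this follows from regularity and Taylor expansion. For $a=\rho$ it follows from (3.1). The other cases follow from (Int). Since $u-R^x=\sum_\nu\varphi_\nu(R^{x_\nu}-R^x)$ on $U$, Leibniz's rule gives
$$\|\partial^\alpha(u-R^x)(x)\|_a\le CM\ell(x)^{a-|\alpha|}\qquad(x\in U,\ |\alpha|\le k+1). \tag{3.3}$$

Let $P^x=J_xu$ on $U$ and $P^x=R^x$ off $U$. By (3.3), for every $x$,
$$\|\partial^\alpha P^x(x)\|_{|\alpha|}\le CM,\qquad P^x-R^x\in CM\mathcal B(x,\ell(x)).$$
We claim that $P^x-P^y\in CM\mathcal B(x,h)$, where $h=|x-y|>0$. If $h\ge\ell(x)/2$, then $d(x,y)\le6h$, and the claim follows from (3.1) and (2.1). Otherwise $\ell>h$ on the segment $[x,y]$. By (3.3), the derivatives of $u$ of order $k+1$ have $Y$-norm at most $CMh^{\rho-k-1}$ there, and Taylor's formula gives the claim.

Thus $(P^x)$ is a Whitney field on $\mathbb R^n$. Its remainder estimates show that each map $x\mapsto\partial^\alpha P^x(x)$ is continuous, and is differentiable with the expected derivatives when $|\alpha|<k$. So $u\in C^k$ and $J_xu=P^x$ everywhere. ∎

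**Proof of Theorem C(1).** Let $M=\|P\|_W$ and $\ell(x)=\min(1,\operatorname{dist}(x,E))$. Let $p(x)$ be a nearest point of $E$. Put $R^x=P^x$ on $E$, and $R^x=0$ where $\ell=1$. Elsewhere, with $p=p(x)$, $t=\ell(x)$ and $A_{0,t}=\mathrm{id}$, put
$$R^x(z)=\sum_{\alpha\in\mathcal M}A_{|\alpha|,t}\big[\partial^\alpha P^p(p)\big]\frac{(z-p)^\alpha}{\alpha!}.$$
By (Spl), $R^x$ is $CM$-regular at $(x,\ell(x))$, and $R^x-P^{p(x)}\in CM\mathcal B(x,\ell(x))$ whenever $\ell(x)<1$.

If $d(x,y)<1$, then $|p(x)-p(y)|\le d(x,y)$, and (3.1) follows with constant $CM$. If $d(x,y)\ge1$, it follows from $R^x\in CM\mathcal B(x,1)$ and $R^y\in CM\mathcal B(y,1)$. Lemma 3.1 gives the extension, and it is linear if the $A_{j,t}$ are.

Under (Sm), take instead $R^x=S_{\ell(x)}P^{p(x)}$ where $0<\ell<1$. The hypotheses of Lemma 3.1 hold with constant $C(n,k)KM$. That lemma used (Int) only for (3.2), which we can now check directly with constant $C(n,k)KM$. If $\ell(x)$ or $\ell(x_\nu)$ equals $1$, the case $a=0$ suffices. Otherwise apply (Sm), with $s$ comparable to $t$, to
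$$S_sP^p-S_tP^q=S_s(P^p-P^q)+(S_s-S_t)P^q.$$
Here $\|(S_s-S_t)v\|_a\le C(k)Kt^{a-b}\|v\|_b$ for all $a,b$. So the operator has norm at most $C(n,k)K$. Like Baldi's operator, it is independent of $\rho$ and $\sigma$, and its extensions are smooth off $E$. ∎

**Proof of Theorem C(2).** Given $u\in X_j$, extend the jet $uz_1^j/j!$ at the origin to $g\in\Lambda$. Put $A_{j,t}u=\partial_1^j(\mathcal L_{0,t}g)(0)$. The part of Lemma 2.2 that does not use (Int) gives (Spl). These maps are linear if the extension is.

Next let $0\ne u\in X_0$ and $t^\rho=\|u\|_\rho/\|u\|_0$. The field $P^0=0$, $P^{te_1}=u$ has norm $\|u\|_0$. If $g$ extends it, then for $1\le j\le k$,
$$u=\int_0^t\frac{(t-s)^{j-1}}{(j-1)!}\,\partial_1^jg(se_1)\,ds.$$
By (Fat), $\|u\|_j\le t^j\|g\|$. The uniform extension bound now gives (Int). ∎

**Proof of Theorem C(3).** Hölder's inequality gives (Int), and Fatou's lemma gives (Fat). For (Spl), let $\|u\|_j=1$ and $p=p_j\in(1,\infty)$. Write $1/p_a=1/p+c(a-j)$, and put $w=|u|^{-cp}$ on $\{u\ne0\}$. There we have $|u|=|u|^{p/p_a}w^{a-j}$, and $|u|^{p/p_a}$ has $X_a$-norm $1$. So $A_{j,t}u=u\,\mathbf 1_{\{w>t\}}$ satisfies (Spl).

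Suppose there is a bounded linear extension operator from one point. By the proof of (2), with $t$ small, there is a bounded linear $A:X_1\to X_0$ with $\|u-Au\|_\rho\le\frac12\|u\|_1$. We average, as in [1, §5.5].

Let $Z_m$ be spanned by the first $m$ unit vectors, or by the indicators of $m$ equal intervals partitioning $(0,1)$. Compose $A|_{Z_m}$ with the coordinate projection, or the conditional expectation, onto $Z_m$. Then average its conjugates by signed permutations. The result is a scalar operator $\lambda\,\mathrm{id}$ satisfying the same two bounds as $A$.

Testing on a unit coordinate vector, or on the constant function $1$, gives $|1-\lambda|\le1/2$. Hence $\|u\|_0\le2\|A\|\,\|u\|_1$ on $Z_m$. But the best constant in this inequality is $m^{|1/p_0-1/p_1|}$, which tends to infinity. ∎

## 4. The geometry of the scalar problem

This section involves only $E$, $(I_x)$ and $\rho$. Call $h\in\Lambda_{\mathbb R}$ *null on $F$* if $J_yh\in I_y$ for all $y\in F$. For every $x\in\mathbb R^n$ put
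$$\sigma(x,F)=\{J_xh:\|h\|\le1,\ h\text{ null on }F\},$$
$$\sigma(x)=\sigma(x,E),\qquad\Omega(x,t)=\sigma(x)+\mathcal B(x,t).$$
These sets are symmetric and convex, and they are compact by the Arzelà–Ascoli theorem. For $x\in E$ we have $\sigma(x)\subset I_x$. Since $\sigma(y)\subset\sigma(x)+\mathcal B(x,|x-y|)$,
$$\Omega(y,s)\subset C\Omega(x,t)\qquad\text{if }s+|x-y|\le20t. \tag{4.1}$$

For $0<t\le1$ and $1\le m\le n$ we also have
$$\frac{z_m-x_m}{t}\odot_x\big(\sigma(x)\cap\mathcal B(x,t)\big)\subset C\sigma(x). \tag{4.2}$$
Indeed, let $h$ be null on $E$, with $\|h\|\le1$ and $J_xh\in\mathcal B(x,t)$. Then $|\partial^\alpha h|\le Ct^{\rho-|\alpha|}$ on $B(x,2t)$. The function $t^{-1}(z_m-x_m)\chi((z-x)/t)h(z)$ has norm at most $C$ by Leibniz's rule. It is null on $E$ because the $I_y$ are ideals.

### 4.1 Labels

A *label* is a set $\mathcal A\subset\mathcal M$ such that $\alpha\in\mathcal A$ and $|\alpha|<k$ imply $\alpha+e_m\in\mathcal A$ for all $m$. For a label, the space
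$$V_{\mathcal A}=\operatorname{span}\{(z-x)^\beta:\beta\in\mathcal M\setminus\mathcal A\}$$
does not depend on $x$.

Given $(x,t)$, identify $\mathcal P$ with Euclidean space $\mathbb R^{\mathcal M}$ through the coordinates $p_\alpha=t^{|\alpha|-\rho}\partial^\alpha P(x)$. Then $\mathcal B(x,t)$ is the cube $[-1,1]^{\mathcal M}$. For any $\mathcal A\subset\mathcal M$, the *$\mathcal A$-minor* of $\#\mathcal A$ vectors is the determinant of their coordinates indexed by $\mathcal A$. Let $v_{\mathcal A}(x,t)$ be the largest absolute value of an $\mathcal A$-minor of vectors in $\sigma(x)$, with $v_\emptyset=1$. Then
$$v_{\mathcal A}(x,t)=v_{\mathcal A}(x,1)\,t^{-w(\mathcal A)},\qquad w(\mathcal A)=\sum_{\alpha\in\mathcal A}(\rho-|\alpha|). \tag{4.3}$$
Call a label *optimal at $(x,t)$* if it maximizes $v_{\mathcal A}(x,t)$ among labels.

**Lemma 4.1.** *If $0<t\le1$ and $\mathcal A$ is optimal at $(x,t)$, then $v_{\mathcal A'}(x,t)\le Cv_{\mathcal A}(x,t)$ for every subset $\mathcal A'\subset\mathcal M$.*

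*Proof.* In our coordinates, the multiplication in (4.2) is the fixed operator $(Z_mp)_\alpha=\alpha_mp_{\alpha-e_m}$. For a subspace $U$ with orthogonal projection $\Pi_U$, put
$$e(U)=\max_m\|(1-\Pi_U)Z_m\Pi_U\|.$$
Let $\mu(U)$ be the largest absolute value of a minor of an orthonormal basis of $U$, taken over labels of cardinality $\dim U$. Put $\mu(\{0\})=1$. Both $e$ and $\mu$ are continuous on each Grassmannian.

Suppose $e(U)=0$. Order $\mathcal M$ by degree and then lexicographically. Since $Z_mU\subset U$, the lowest indices of the nonzero vectors of $U$ form a label. By Gaussian elimination, this label has cardinality $\dim U$ and its minor is nonzero. So $\mu(U)>0$. By compactness, $e+\mu\ge2c_0$ for all subspaces, with $c_0=c_0(n,k)>0$.

By John's theorem there is a possibly degenerate ellipsoid $\mathcal E$ with $\mathcal E\subset\sigma(x)\subset\sqrt D\,\mathcal E$. Let its semiaxes be $s_iu_i$, where $s_i\ge0$ and $u_1,\dots,u_D$ are orthonormal. Expanding determinants gives
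$$v_{\mathcal A'}(x,t)\le C\prod_i\max(1,s_i).$$

Let $\varepsilon=\varepsilon(n,k)\in(0,1)$ be small. For some $\eta\in\{1,\varepsilon,\dots,\varepsilon^D\}$, no $s_i$ lies in $(\varepsilon\eta,\eta]$. Let $U=\operatorname{span}\{u_i:s_i>\eta\}$. If $p\in U$ is a unit vector, then $\eta p\in\sigma(x)\cap\mathcal B(x,t)$. By (4.2), $\eta Z_mp\in C\mathcal E$, so its component orthogonal to $U$ has length at most $C\varepsilon\eta$.

Thus $e(U)\le C\varepsilon\le c_0$ for a suitable $\varepsilon$, and so $\mu(U)\ge c_0$. Using the vectors $s_iu_i$ with $s_i>\eta$, we get
$$v_{\mathcal A}(x,t)\ge c_0\prod_{s_i>\eta}s_i\ge c_0\,\varepsilon^{D^2}\prod_i\max(1,s_i).\qquad∎$$

For each label with $v_{\mathcal A}(x,1)>0$, fix vectors $P_\alpha\in\sigma(x)$, $\alpha\in\mathcal A$, attaining this maximum. They attain $v_{\mathcal A}(x,t)$ for every $t$. Let $\pi_{x,\mathcal A}$ be the projection onto $V_{\mathcal A}$ along their span. It does not depend on $t$.

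**Lemma 4.2.** *If $0<t\le1$ and $\mathcal A$ is optimal at $(x,t)$, then $\pi=\pi_{x,\mathcal A}$ satisfies*
$$\pi\,\Omega(x,t)\subset C\mathcal B(x,t),\qquad(1-\pi)\,\Omega(x,t)\subset C\sigma(x).$$

*Proof.* The $P_\alpha$ and the coordinate vectors indexed by $\mathcal M\setminus\mathcal A$ form a basis. Its determinant has absolute value $v_{\mathcal A}(x,t)\ge v_\emptyset=1$. Replace one basis vector by an element of $\sigma(x)$ or by a coordinate vector. The new determinant is at most $\max_{\mathcal A'}v_{\mathcal A'}(x,t)$ in absolute value. By Lemma 4.1 and Cramer's rule, every element of $\Omega(x,t)$ has coefficients bounded by $C$ in this basis. ∎

### 4.2 Boundedly many intervals of scales

List the labels as $\mathcal A_1,\dots,\mathcal A_L$, with $w(\mathcal A_i)$ nondecreasing. Here $L\le2^D$. Write $V_i=V_{\mathcal A_i}$. Let $i(x,t)$ be the largest index of a label optimal at $(x,t)$. By (4.3), it is nonincreasing in $t$. Put
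$$\tau_i(x)=\sup\{t\in(0,1]:i(x,t)>i\},\qquad\sup\emptyset=0.$$
Then $1=\tau_0\ge\tau_1\ge\dots\ge\tau_L=0$. If $\tau_i(x)<\tau_{i-1}(x)$, then $\mathcal A_i$ is optimal at $(x,t)$ for every positive $t\in[\tau_i(x),\tau_{i-1}(x)]$; the endpoints are included by continuity. Define the $1$-Lipschitz functions
$$\ell_i(x)=\inf_{y\in\mathbb R^n}\big(\tau_i(y)+|x-y|\big).$$
They satisfy $1=\ell_0\ge\ell_1\ge\dots\ge\ell_L=0$.

**Lemma 4.3.** *Let $\ell=\ell_i(x)$ and $r=\ell_{i-1}(x)$, and suppose $4\ell<r$. There is a projection $\pi$ of $\mathcal P$ onto $V_i$ such that, for all positive $t\in[\ell,r]$,*
$$\pi\,\Omega(x,t)\subset C\mathcal B(x,t),\qquad(1-\pi)\,\Omega(x,r)\subset C\Omega(x,t). \tag{4.4}$$

*Proof.* Let $s>0$ satisfy $\ell\le s<r/4$. Choose $y$ with $\tau_i(y)+|x-y|<2s$. Then $\tau_{i-1}(y)\ge r-|x-y|>r/2$. So Lemma 4.2 applies to $\pi=\pi_{y,\mathcal A_i}$ at $(y,t')$ for all $t'\in[2s,r/2]$. Every $t\in[s,r]$ is within a factor $2$ of such a $t'$, and $|x-y|<2s$. Hence (2.1) and (4.1) give (4.4) for $t\in[s,r]$.

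If $\ell>0$, take $s=\ell$. If $\ell=0$, let $s\to0$. The projections stay bounded because $\pi\mathcal B(x,r)\subset C\mathcal B(x,r)$, and any limit point has the required properties. ∎

### 4.3 Finite subsets

**Lemma 4.4.** *There is $N_1=N_1(n,k)$ with the following property. For $x\in\mathbb R^n$ and $0<t\le1$ there is a set $F_{x,t}\subset E$ of at most $N_1$ points, containing $x$ if $x\in E$, such that*
$$\sigma(x,F_{x,t})\subset C\Omega(x,t).$$
*If $E$ is finite, $F_{x,t}$ can be chosen independently of $t$.*

*Proof.* Suppose $P\in\sigma(x,F)$ for all $F\subset E$ with $\#F\le N_0$. If $x\in E$, this implies $P\in I_x$. Apply Fefferman's theorem with the full jet $P$ prescribed at $x$ and zero data on $E\setminus\{x\}$. It gives $P\in2C_0\sigma(x)$.

An Auerbach basis for the norm with unit ball $\Omega(x,t)$ gives functionals $\lambda_1,\dots,\lambda_D$ with
$$\Omega(x,t)\subset\{\max_m|\lambda_m|\le1\}\subset D\,\Omega(x,t).$$
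For each $m$, the compact convex sets $\sigma(x,F)\cap\{\lambda_m\ge3C_0\}$ with $\#F\le N_0$ have empty intersection. By Helly's theorem, at most $D+1$ of them already have empty intersection. Let $F_{x,t}$ be the union, over all $m$, of the corresponding sets $F$, together with $\{x\}\cap E$. By symmetry, $\sigma(x,F_{x,t})\subset3C_0D\,\Omega(x,t)$.

Now let $E$ be finite, and put $I_x=\mathcal P$ for $x\notin E$. Multiplying polynomials by a cutoff shows that $\sigma(x)$ is a neighbourhood of $0$ in $I_x$. So $I_x\cap\Omega(x,t_0)\subset2\sigma(x)$ for some small $t_0$. Since $\sigma(x,F_{x,t_0})\subset I_x$, the set $F_{x,t_0}$ works for every $t$. ∎

## 5. Patching local solutions

**Proposition 5.1.** *Assume (Int) and (wF). For $x\in\mathbb R^n$ and $0<t\le1$, let $g_{x,t}\in\Lambda$ satisfy $\|g_{x,t}\|\le M$ and*
$$J_xg_{x,t}-J_yg_{y,s}\in M\,\Omega(x,|x-y|+s+t). \tag{5.1}$$
*Suppose that $g_{x,t}$ fits $f$ on $\{x\}$ whenever $x\in E$. Suppose also that either (Fat) holds or $g_{x,t}$ is independent of $t$.*

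*Then some $G\in\Lambda$ with $\|G\|\le CM$ fits $f$ on $E$. It is obtained from $(g_{x,t})$ by a linear procedure depending only on $E$, $(I_x)$ and $\rho$.*

*Proof.* We construct $G_0,\dots,G_L$ with $\|G_i\|\le CM$ and
$$J_x(g_{x,t}-G_i)\in CM\,\Omega(x,t+\ell_i(x))\qquad(x\in\mathbb R^n,\ 0<t\le1). \tag{5.2}$$
The constants grow at each step, but there are at most $2^D$ steps. Since $\ell_0=1$, we may take $G_0=0$.

Suppose $G_{i-1}$ is given. Write
$$\ell=\ell_i,\qquad r=\ell_{i-1},\qquad h_{x,t}=g_{x,t}-G_{i-1},\qquad H^{x,t}=J_xh_{x,t}.$$
Then $\|h_{x,t}\|\le CM$, and
$$H^{x,t}\in CM\,\Omega(x,t+r(x)),\qquad H^{x,t}-H^{y,s}\in CM\,\Omega(x,|x-y|+s+t). \tag{5.3}$$

*Step 1: local corrections.* We find $R^x\in V_i\otimes Y$, $CM$-regular at $(x,\ell(x))$, such that
$$R^x\in CM\mathcal B(x,r(x)),\qquad H^{x,t}-R^x\in CM\,\Omega(x,t+\ell(x))\quad(0<t\le1). \tag{5.4}$$

If $r(x)\le4\ell(x)$, take $R^x=0$. Otherwise let $\pi_x$ be the projection from Lemma 4.3. For $0<s\le r(x)$, (5.3) and (4.4) give
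$$\pi_xH^{x,s}\in CM\mathcal B(x,r(x)). \tag{5.5}$$
So Lemma 2.3 applies to $h_{x,s}$. There are two cases.

* If $\ell(x)>0$, put $R^x=\pi_x\mathcal L_{x,\ell(x)}h_{x,\ell(x)}$. It is regular by Lemma 2.3.
* If $\ell(x)=0$, Lemma 2.3 says that each $\pi_xH^{x,s}$ is $CM$-regular at $(x,0)$. For $0<s'\le s\le r(x)$, (5.3) and (4.4) give $\pi_x(H^{x,s}-H^{x,s'})\in CM\mathcal B(x,s)$. So $R^x=\lim_{s\to0}\pi_xH^{x,s}$ exists in $\mathcal P_Y$. It is regular, either by (Fat) or because the family is constant in $s$.

In both cases
$$R^x-\pi_xH^{x,s}\in CM\mathcal B(x,s), \tag{5.6}$$
for $s=\ell(x)$ in the first case and for all $0<s\le r(x)$ in the second. With (5.5), this gives the first part of (5.4).

For the second part, take $s=\ell(x)$ in the first case and $s=\min(t,r(x))$ in the second. Write
$$H^{x,t}-R^x=(H^{x,t}-H^{x,s})+(1-\pi_x)H^{x,s}+(\pi_xH^{x,s}-R^x).$$
Each term lies in $CM\Omega(x,t+\ell(x))$, by (5.3), (4.4) and (5.6).

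*Step 2: compatibility.* Let $x\ne y$ and $d=|x-y|+\ell(x)+\ell(y)$. We show that $R^x-R^y\in CM\mathcal B(x,d)$.

If $r(x)\le4d$, then $r(y)\le5d$, and the first part of (5.4) suffices. If $r(x)>4d$, then $\pi_x$ is defined and $d\in[\ell(x),r(x)]$. Apply the second part of (5.4) at $x$ and at $y$ with $t=d$. Together with (5.3) and (4.1), it gives $R^x-R^y\in CM\Omega(x,d)$. Both polynomials belong to $V_i\otimes Y$, so
$$R^x-R^y=\pi_x(R^x-R^y)\in CM\mathcal B(x,d).$$

*Step 3: gluing.* Lemma 3.1 gives $u\in\Lambda$ with $\|u\|\le CM$ and $J_xu-R^x\in CM\mathcal B(x,\ell(x))$. By (5.4), $G_i=G_{i-1}+u$ satisfies (5.2). This completes the induction.

Put $G=G_L$. Let $x\in E$, and let $q:\mathcal P\to\mathcal P/I_x$ be the quotient map. It annihilates $\sigma(x)$. Since $\ell_L=0$, (5.2) gives $f_x-qJ_xG\in CM\,q\mathcal B(x,t)$ for all $t\in(0,1]$. Letting $t\to0$ shows that $G$ fits $f$ at $x$.

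Every step is linear, and all choices depend only on the scalar objects of Section 4. ∎

## 6. Proof of Theorem A

Under either hypothesis, (Int) and (wF) hold. Let $N=2N_1$ and $M>\|f\|_{(N)}$. Choose $g_{x,t}$ of norm at most $M$ that fits $f$ on $F_{x,t}$. If $E$ is finite, choose it independently of $t$.

Given $(x,t)$ and $(y,s)$, choose $g$ of norm at most $M$ that fits $f$ on $F_{x,t}\cup F_{y,s}$. For $\xi$ in the unit ball of $Y^*$, the function $\xi\circ(g_{x,t}-g)$ is null on $F_{x,t}$ and has norm at most $2M$. So Lemma 4.4 gives
$$J_x(g_{x,t}-g)\in CM\,\Omega(x,t),\qquad\text{and likewise}\qquad J_y(g_{y,s}-g)\in CM\,\Omega(y,s).$$
Also $J_xg-J_yg\in M\mathcal B(x,|x-y|)$. By (4.1), condition (5.1) holds with constant $CM$. Proposition 5.1 gives $\|f\|_E\le CM$. The other inequality is trivial. ∎

**Corollary 6.1.** *Let $X\subset Y$ be Banach spaces with $\|\cdot\|_Y\le\|\cdot\|_X$, and let the closed unit ball of $X$ be closed in $Y$. Then the finiteness principle holds for the norm*
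$$\sup_x\|g(x)\|_X+\|g\|_{C^{k,\rho-k}(\mathbb R^n;Y)},$$
*with $N$ and $C$ depending only on $n,k$.*

*Proof.* Put $X_0=X$. For $1\le j\le k$, let $X_j$ be the real interpolation space with norm
$$\|u\|_j=\sup_{0<t\le1}\ \inf_{u=v+w}\big(t^j\|v\|_X+t^{j-\rho}\|w\|_Y\big).$$
This is a chain. Taking $v=0$ or $w=0$ gives (Int) with $K=1$. Each $\|\cdot\|_j$ is a supremum of continuous norms on $Y$, so (Fat) holds.

The two endpoint estimates in the proof of Lemma 2.2 use only the norm in the statement. They bound $\|\partial^\alpha g(x)\|_{|\alpha|}$ by $C$ times that norm. So that norm is equivalent to the norm of $\Lambda$, and Theorem A applies. ∎

## 7. Proof of Theorem B

Let $g$ be any map fitting $f$ on $E$, and put $M=\|g\|$. Our construction will not depend on the choice of $g$.

Fix $x\in\mathbb R^n$. Let $1=t_0>t_1>\dots>t_m=0$ be the distinct numbers among the $\tau_i(x)$, so that $m\le L$. Lemma 4.2 gives projections $\pi_1,\dots,\pi_m$ such that, for all positive $t\in[t_\nu,t_{\nu-1}]$,
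$$\pi_\nu\Omega(x,t)\subset C\mathcal B(x,t),\qquad(1-\pi_\nu)\Omega(x,t)\subset C\sigma(x). \tag{7.1}$$
Letting $t\to0$ shows that $\pi_m\sigma(x)=\{0\}$.

*Step 1: a jet in $Y$.* We find $P^x$, linear in $f$, with
$$P^x-J_xg\in CM\sigma(x). \tag{7.2}$$

Let $F=F_{x,t_{m-1}}$. The scalar data on $F$ form a space of dimension at most $DN_1$, normed by $\|\cdot\|_F$. Choose an Auerbach basis, with coordinate functionals $\lambda_j$. Choose functions $\phi_j\in\Lambda_{\mathbb R}$ of norm at most $2$ that fit the basis vectors. The $\lambda_j$ also act on $Y$-valued data, so we can put
$$P_0=\sum_j\lambda_j(f|_F)\,J_x\phi_j.$$
For $\xi$ in the unit ball of $Y^*$, the function $\xi\circ\big(g-\sum_j\lambda_j(f|_F)\phi_j\big)$ is null on $F$ and has norm at most $CM$. By Lemma 4.4, $P_0-J_xg\in CM\Omega(x,t_{m-1})$.

If $g'$ also fits $f$ on $E$, then $J_x(g-g')\in\|g-g'\|\sigma(x)$. Thus $\pi_mJ_xg$ depends only on $f$, and it does so linearly. Put
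$$P^x=\pi_mJ_xg+(1-\pi_m)P_0.$$
Then $P^x-J_xg=(1-\pi_m)(P_0-J_xg)$, and (7.1) gives (7.2).

*Step 2: a jet in the chain.* We use a different projection on each band of frequencies. Put $U_0=0$, $U_\nu=S_{t_\nu}$ for $0<\nu<m$, and $U_m=\mathrm{id}$. Let $\Delta_\nu=U_\nu-U_{\nu-1}$, so that $\sum_\nu\Delta_\nu=\mathrm{id}$. For $a\le b$, (Sm) gives
$$\|\Delta_\nu u\|_b\le Ct_{\nu-1}^{\,b-a}\|u\|_a\qquad(1\le\nu\le m), \tag{7.3}$$
$$\|\Delta_\nu u\|_a\le Ct_\nu^{\,a-b}\|u\|_b\qquad(1\le\nu<m). \tag{7.4}$$
Define
$$Q^x=\sum_{\nu=1}^m\Delta_\nu\pi_\nu P^x.$$
We claim that
$$Q^x-J_xg\in CM\sigma(x),\qquad\|\partial^\beta Q^x(x)\|_{|\beta|}\le CM\quad(\beta\in\mathcal M). \tag{7.5}$$

Write $P^x=J_xg+Z$, with $Z\in CM\sigma(x)$. By (7.3) with $b=\rho$, we have $\Delta_\nu J_xg\in CM\mathcal B(x,t_{\nu-1})$ and $\Delta_\nu Z\in CM\sigma(x)$. The maps $\Delta_\nu$ and $\pi_\nu$ commute, because they act on different factors of $\mathcal P\otimes Y$. So (7.1) gives
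$$P^x-Q^x=\sum_\nu(1-\pi_\nu)\Delta_\nu P^x\in CM\sigma(x).$$
This proves the first part of (7.5).

For the second part, let $j=|\beta|$ and consider
$$\partial^\beta(\Delta_\nu\pi_\nu J_xg)(x)=\sum_\alpha(\pi_\nu)_{\beta\alpha}\,\Delta_\nu\partial^\alpha g(x).$$
Each term has $X_j$-norm at most $CM$:

* if $|\alpha|\le j$, use (2.4) at $t_{\nu-1}$ and (7.3);
* if $|\alpha|>j$ and $\nu<m$, use (2.4) at $t_\nu$ and (7.4);
* if $|\alpha|>j$ and $\nu=m$, the matrix entry is zero.

It remains to treat $Z$. We have $\pi_mZ=0$. For $\nu<m$ we have $\pi_\nu Z\in CM\mathcal B(x,t_\nu)$, so (7.4) gives
$$\|\partial^\beta(\Delta_\nu\pi_\nu Z)(x)\|_j\le CMt_\nu^{\,j-\rho}t_\nu^{\,\rho-j}=CM.$$
Summing over at most $L$ values of $\nu$ proves (7.5).

*Step 3: patching.* By (7.5), $Q^x$ is a Whitney field on $\{x\}$ of norm at most $CM$. Theorem C(1) extends it linearly to $g_x\in\Lambda$ with $\|g_x\|\le CM$. By (7.5) and (4.1),
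$$J_xg_x-J_yg_y\in CM\,\Omega(x,|x-y|).$$
If $x\in E$, then $g_x$ fits $f$ at $x$, since $\sigma(x)\subset I_x$.

Apply Proposition 5.1 with $g_{x,t}=g_x$, and call the result $Tf$. It is linear in $f$, fits $f$ on $E$, and satisfies $\|Tf\|\le C\|g\|$. Take the infimum over $g$. The construction uses only $E$, $(I_x)$, $\rho$ and $(S_t)$. ∎

## 8. The interpolation inequality cannot be dropped

**Proposition 8.1.** *Let $n=k=3$ and $\rho=4$. There is a chain satisfying (Fat) for which no constants $N,C$ make $\|f\|_E\le C\|f\|_{(N)}$ true for all data on finite sets.*

*Proof.* Fix an integer $m\ge2$. Put $d=m^{-m-2}$ and $B=m^{2m}/d$. Define a chain on $\mathbb R^m$, with standard basis $\mathbf v_1,\dots,\mathbf v_m$, by
$$\|u\|_0=\|u\|_1=\sum_i|u_i|,\qquad\|u\|_2=\max_im^{-i}|u_i|,$$
$$\|u\|_3=B^{-1}\max_im^i|u_i|,\qquad\|u\|_4=B^{-2}\max_i|u_i|.$$
For $1\le p\le m$, let $x_p=(0,pd,0)$, $a_p=m^{-p-1}$ and $b_p=m^{p-1}/B$. At $x_p$ prescribe
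$$g=\partial_2g=\partial_3g=\partial_3^2g=0,\qquad(\partial_1+a_p\partial_2^2+b_p\partial_3^3)g=\mathbf v_p.$$
By Leibniz's rule, the common kernel of these five functionals is an ideal. So this defines data $f$ on $E=\{x_1,\dots,x_m\}$.

*Lower bound.* Suppose $g=(g_1,\dots,g_m)$ fits $f$ on $E$, with $\|g\|=A$. Each of
$$a_p|\partial_2^2g_p(x_p)|,\qquad b_p|\partial_3^3g_p(x_p)|,\qquad|\partial_1g_p(x_p)-\partial_1g_p(0)|$$
is at most $A/m$. So $\partial_1g_p(0)\ge1-3A/m$. Summing over $p$ gives $A\ge m-3A$. Hence $\|f\|_E\ge m/4$.

*Upper bound.* Put
$$\phi_i(z)=z_1\chi(z)-\sum_{p<i}\frac{(z_2-pd)^2}{2a_p}\,\chi\Big(\frac{z-x_p}{d}\Big)-\sum_{p>i}\frac{z_3^3}{6b_p}\,\chi\big(B(z-x_p)\big).$$
The terms of the two sums have disjoint supports. For $j\le4$, their derivatives of order $j$ are bounded by $Cm^id^{2-j}$ and $Cm^{-i}B^{j-2}$, respectively. Therefore the derivatives of $\phi_i$ of orders $0,1,2,3,4$ are bounded by $C$ times $1,\ 1,\ m^i,\ Bm^{-i},\ B^2$. This gives $\|\phi_i\mathbf v_i\|\le C$, with $C$ independent of $m$.

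At $x_p$, the first four functionals vanish on $\phi_i$, and the fifth equals $\delta_{ip}$. So $\sum_{x_i\in F}\phi_i\mathbf v_i$ fits $f$ on $F$, and $\|f\|_{(N)}\le CN$.

Finally, take the $\ell^\infty$-sum of these chains over $m$. It satisfies (Fat). The coordinate inclusions and projections are contractions, so both bounds persist for every $m$. ∎
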